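\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hi}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}_\ell}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Gluing loops and QNEC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Panebianco's formula for the relative entropy between the vacuum of a loop group net and its excitation by a loop. The Quantum Null Energy Condition (QNEC) and the Bekenstein Bound for these states follow. By gluing two loops, we see that the error in the formula is a function of the value of the loop at the cut. By monotonicity of the relative entropy, this function is constant. The proof applies to every compact, simple and simply connected Lie group $G$, and it extends the formula from $H^3(S^1,G)$ to $H^1(S^1,G)$.
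\end{abstract}

{\bf Keywords:} Loop Group, Relative Entropy, Quantum Null Energy Condition

{\bf MSC2020:} primary 81T05, 81T40

\section{Introduction}

In a chiral conformal field theory, the QNEC asserts that the vacuum relative entropy $S(t)$ of a state on the half-line $(t,+\infty)$ is convex in $t$. General proofs are given in \cite{CF,HL2,F}. The function $S(t)$ itself is known only for special states, such as those of the $U(1)$-current model in \cite{L} and of the Virasoro nets in \cite{H,P1}. For loop group models, the main theorem of \cite{P} states that
\[
S(t) = -\frac{\ell}{2}\int_t^\infty (u-t)\,\langle \dot\gamma\gamma^{-1},\dot\gamma\gamma^{-1}\rangle\,du
\]
in the state obtained from the level $\ell$ vacuum by a loop $\gamma$ of class $H^3$. In Theorem \ref{thm:main} we prove this for all loops of class $H^1$.

The proof in \cite{P} determines how Sobolev loops act on the stress energy tensor, and then identifies the Connes cocycle up to a constant. The constant is shown to vanish when $\dot\gamma$ is zero at the endpoints, and further approximations remove this condition. A second proof given there uses free fermions; it covers $H^1$ loops in $SU(n)$ with support bounded from below. The proof below computes no cocycle and needs no self-adjointness theorem for Sobolev currents. Its inputs are one expectation value, the monotonicity of the relative entropy, and a sum rule relating a half-line to its complement. It relies on no result of \cite{P} and on no general QNEC theorem.

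Several ideas come from earlier work. The observations that the unknown constant depends only on boundary values, and that it can be tested on slowly varying paths, are in \cite{P}. Changing a state on the far side of a cut in order to bound $S'(t)$ is the idea of \cite{W,CF}, and monotonicity is used in \cite{CMS} to recover exact entropies for free fields. The sum rule is known in various forms, see \cite[Lemma 1]{CF} and \cite[Section 2.3]{HL1}. Extensions of positive energy representations to $H^1$ maps are studied in \cite{N} and \cite[Chapter 6]{JN}. We prove the versions of the last two ingredients that we need. Our contribution is the way the pieces are combined in the proof of Theorem \ref{thm:main}. \\

We now fix the notation and list the standard facts to be used, all of which concern smooth loops. Let $G$ be a compact, simple and simply connected Lie group, and let $LG=C^\infty(S^1,G)$. The basic inner product $\langle\cdot,\cdot\rangle$ is negative definite on the Lie algebra $\g_0$ of $G$. Its opposite defines a bi-invariant Riemannian metric on $G$, with distance $\dist$, for which
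\[
|\dot\gamma|^2=-\langle \dot\gamma\gamma^{-1},\dot\gamma\gamma^{-1}\rangle=-\langle \gamma^{-1}\dot\gamma,\gamma^{-1}\dot\gamma\rangle \,.
\]
Let $\pi$ be the vacuum representation of $LG$ of level $\ell\geq1$, acting on $\hi$. The unitaries $\pi(\gamma)$ are defined up to a phase. The generator $L_0$ of rotations has spectrum in $\{0,1,2,\dots\}$. Its kernel is spanned by a unit vector $\Omega$, which the constant loops fix up to a phase. We put $\hi^\infty=\bigcap_n \mathcal{D}(L_0^n)$, and we write $\hi^{1/2}$ for $\mathcal{D}(L_0^{1/2})$ with the norm $\|\psi\|_{1/2}=\|(1+L_0)^{1/2}\psi\|$.

The following facts can be found in \cite{GW,PS,TL}. The space $\hi^\infty$ is invariant under $LG$ and under the currents $\pi(X)$, $X\in L\g_0$. On this space,
\begin{equation}\label{eq:L0}
\pi(\gamma)^*L_0\,\pi(\gamma)=L_0+i\pi(\gamma^{-1}\dot\gamma)+\E(\gamma)\,,\qquad \E(\gamma)=\frac{\ell}{4\pi}\int_0^{2\pi}|\dot\gamma|^2\,d\theta \,.
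\end{equation}
If $\{X_j\}$ is an orthonormal basis of $\g_0$, then the modes $x_j(n)=\pi(X_je^{in\theta})$ satisfy $x_j(n)^*=-x_j(-n)$ on $\hi^\infty$. With $h^\vee$ the dual Coxeter number, the Sugawara formula reads
\begin{equation}\label{eq:Sug}
2(\ell+h^\vee)\,(\psi|L_0\psi)=\sum_j\Big(\|x_j(0)\psi\|^2+2\sum_{n>0}\|x_j(n)\psi\|^2\Big)\,,\qquad \psi\in\hi^\infty \,.
\end{equation}
The M\"obius group has a unitary representation $U$ which fixes $\Omega$ and satisfies $U(m)\pi(\gamma)U(m)^*=\pi(\gamma\circ m^{-1})$ up to a phase. For a vector field $f\in\mathfrak{sl}_2(\R)$, let $T(f)$ be the self-adjoint generator of its flow, so that $T(\partial_\theta)=L_0$. On $\hi^\infty$ the operator $T(f)$ is linear in $f$, and
\begin{equation}\label{eq:Tbound}
\|T(f)\psi\|\leq C_f\|(1+L_0)\psi\| \,.
\end{equation}

For an open, nonempty and nondense interval $I\subset S^1$, let $\A(I)$ be the von Neumann algebra generated by the $\pi(\gamma)$ with $\gamma\in LG$ supported in $I$. Let $I'$ be the interior of the complement of $I$. The vector $\Omega$ is cyclic and separating for $\A(I)$, and $\A(I)'=\A(I')$. In the coordinate $u=\tan(\theta/2)$, the Bisognano--Wichmann theorem gives the modular operator $\Delta_t$ of $\A(t,+\infty)$ and $\Omega$ as
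\begin{equation}\label{eq:BW}
-\log\Delta_t=2\pi\,T\big((u-t)\partial_u\big) \,.
\end{equation}
For these properties of the net see \cite{GF,BGL}.

\section{Sobolev loops}

In this section we define the state associated with a loop of class $H^1$ and compute its mean energy. Regard $G$ as a group of unitary matrices. Then $H^1(S^1,G)$ consists of the $G$-valued elements of a Banach $*$-algebra of matrix functions. It is therefore a topological group, and $\E$ is continuous on it.

Given $\gamma\in H^1(S^1,G)$, convolve it with a mollifier supported in $(-1/n,1/n)$. For large $n$ the result takes values in a tubular neighborhood of $G$, and projecting onto $G$ gives a loop $\gamma^{(n)}\in LG$. By the chain rule, $\gamma^{(n)}\to\gamma$ in $H^1$. Moreover, $\gamma^{(n)}(\theta)$ depends only on the values of $\gamma$ within distance $1/n$ of $\theta$.

\begin{lem}\label{lem:bound}
There is a constant $C$ such that, for all $\gamma\in LG$ and $\psi\in\hi^\infty$,
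\[
(\pi(\gamma)\Omega|L_0\,\pi(\gamma)\Omega)=\E(\gamma)\,,\qquad \|\pi(\gamma)\psi\|_{1/2}^2\leq C\,(1+\E(\gamma))\,\|\psi\|_{1/2}^2 \,.
\]
\end{lem}
\begin{proof}
Write $X=\gamma^{-1}\dot\gamma=\sum_{j,n}c_{j,n}X_je^{in\theta}$. The terms with indices $n$ and $-n$ in $(\psi|\pi(X)\psi)$ have the same modulus. Hence the Cauchy--Schwarz inequality and \eqref{eq:Sug} give
\[
|(\psi|\pi(X)\psi)|\leq 2\|\psi\|\sum_{j}\sum_{n\geq0}|c_{j,n}|\,\|x_j(n)\psi\|\leq C'\,\E(\gamma)^{1/2}\,\|\psi\|\,\|L_0^{1/2}\psi\| \,,
\]
with $C'$ depending only on $G$ and $\ell$. The right hand side vanishes for $\psi=\Omega$. Both claims now follow from \eqref{eq:L0}.
\end{proof}

\begin{prop}\label{prop:vector}
For every $\gamma\in H^1(S^1,G)$ there is a unit vector $\xi_\gamma\in\hi^{1/2}$, unique up to a phase, with the following property. Whenever $\gamma_n\in LG$ and $\gamma_n\to\gamma$ in $H^1$, the phases can be chosen so that $\pi(\gamma_n)\Omega\to\xi_\gamma$ in $\hi^{1/2}$.
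\end{prop}
\begin{proof}
Given $\alpha,\beta\in LG$, choose the phase so that $\pi(\alpha^{-1}\beta)\Omega=c\,\Omega+\psi$ with $0\leq c\leq1$ and $\psi\perp\Omega$. Since $L_0\geq1$ on $\Omega^\perp$, Lemma \ref{lem:bound} gives
\[
(1-c)^2\leq 1-c^2=\|\psi\|^2\leq(\psi|L_0\psi)=\E(\alpha^{-1}\beta) \,.
\]
Thus $\|\pi(\alpha^{-1}\beta)\Omega-\Omega\|_{1/2}^2\leq3\,\E(\alpha^{-1}\beta)$. Applying $\pi(\alpha)$ and using the lemma again, we obtain
\[
\min_{z\in\T}\|z\,\pi(\beta)\Omega-\pi(\alpha)\Omega\|_{1/2}^2\leq 3C\,(1+\E(\alpha))\,\E(\alpha^{-1}\beta) \,.
\]
If $\gamma_n\to\gamma$, then $\E(\gamma_n)$ is bounded and $\E(\gamma_n^{-1}\gamma_m)\to0$ as $n,m\to\infty$. So $\pi(\gamma_n)\Omega$ is a Cauchy sequence in the complete metric space $\hi^{1/2}/\T$. Interlacing two sequences shows that the limit depends only on $\gamma$.
\end{proof}

We set $\omega=(\Omega|\,\cdot\,\Omega)$ and $\omega_\gamma=(\xi_\gamma|\,\cdot\,\xi_\gamma)$. For a smooth loop, $\xi_\gamma=\pi(\gamma)\Omega$. For a Sobolev loop, $\pi(\gamma)$ is defined in \cite{P} by continuous extension in the $H^{3/2}$ topology, which is finer than the $H^1$ topology. Hence our $\omega_\gamma$ agrees with the state considered there.

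If $f$ is a vector field, we write $f(v)\,\partial_v$ for its expression in a coordinate $v$. The integral $\int f(v)\,|\partial_v\gamma|^2\,dv$ is the same in all positively oriented coordinates, and we denote it by $\int f\,|\dot\gamma|^2$.

\begin{lem}\label{lem:props}
Let $\gamma,\eta\in H^1(S^1,G)$.

(i) If $\gamma=\eta$ on an interval $I$, then $\omega_\gamma=\omega_\eta$ on $\A(I)$.

(ii) If $f\in\mathfrak{sl}_2(\R)$, then $\xi_\gamma\in\mathcal{D}(|T(f)|^{1/2})$ and, in the sense of quadratic forms,
\begin{equation}\label{eq:energy}
(\xi_\gamma|T(f)\xi_\gamma)=\frac{\ell}{4\pi}\int f\,|\dot\gamma|^2 \,.
\end{equation}
\end{lem}
\begin{proof}
(i) Let $J$ be an interval with closure in $I$. For large $n$ we have $\gamma^{(n)}=\alpha_n\eta^{(n)}$, with $\alpha_n\in LG$ supported in $J'$. Since $\pi(\alpha_n)$ commutes with $\A(J)$, the states of $\gamma^{(n)}$ and $\eta^{(n)}$ agree on $\A(J)$. Their limits $\omega_\gamma$ and $\omega_\eta$ then agree there too. This suffices, because the union of the algebras $\A(J)$ is weakly dense in $\A(I)$.

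(ii) Let $\gamma$ be smooth, and let $f=m_*\partial_\theta$ for a M\"obius transformation $m$. Then $T(f)=U(m)L_0U(m)^*$. By Lemma \ref{lem:bound} the left hand side of \eqref{eq:energy} is $\E(\gamma\circ m)$, which equals the right hand side by a change of variable. These vector fields span a nonzero ideal of $\mathfrak{sl}_2(\R)$, hence all of it. So \eqref{eq:energy} holds for every $f$ when $\gamma$ is smooth.

By \eqref{eq:Tbound} and the operator monotonicity of the square root, $\hi^{1/2}\subseteq\mathcal{D}(|T(f)|^{1/2})$ and $\||T(f)|^{1/2}\psi\|^2\leq C_f\|\psi\|_{1/2}^2$. Thus the quadratic form of $T(f)$ is continuous on $\hi^{1/2}$, and the general case follows from Proposition \ref{prop:vector}.
\end{proof}

\section{Relative entropy and QNEC}

Let $\M$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$, and let $\xi$ be any unit vector. Call $\omega$ and $\varphi$ the states defined by $\Omega$ and $\xi$. Let $\Delta_{\Omega,\xi}$ and $\Delta'_{\Omega,\xi}$ be the relative modular operators for $\M$ and $\M'$. Their supports contain $\xi$, and functions of relative modular operators are always taken on the support. Araki's relative entropy \cite{A} is the spectral integral
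\[
S_\M(\varphi\Vert\omega)=-(\xi|\log\Delta_{\Omega,\xi}\,\xi)\in[0,+\infty] \,.
\]
The negative part of this integral converges because $\|\Delta_{\Omega,\xi}^{1/2}\xi\|\leq1$. The relative entropy depends only on the restrictions of the two states to $\M$. It vanishes if they agree, and it does not increase on passing to a von Neumann subalgebra \cite[Chapter 5]{OP}.

We also use two standard identities, valid for arbitrary $\xi$ (see \cite[Appendix C]{AM} or \cite[Appendix A]{CF}):
\begin{equation}\label{eq:modular}
\Delta_{\Omega,\xi}^{is}\,\xi=\Delta_\Omega^{is}\,\Delta_{\xi,\Omega}^{-is}\,\xi\,,\qquad \Delta_{\xi,\Omega}^{-1}=\Delta'_{\Omega,\xi} \,.
\end{equation}
Both sides of the first one are equal to $(D\omega:D\varphi)_s\,\xi$.

\begin{lem}[Sum rule]\label{lem:sum}
Let $K=-\log\Delta_\Omega$. If $\xi\in\mathcal{D}(|K|^{1/2})$, then
\[
S_\M(\varphi\Vert\omega)=S_{\M'}(\varphi\Vert\omega)+(\xi|K\xi) \,,
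\]
where both sides may be $+\infty$.
\end{lem}
\begin{proof}
There is nothing to prove if both entropies are infinite. Exchanging $\M$ with $\M'$ changes the sign of $K$, so we may assume that $S_{\M'}(\varphi\Vert\omega)$ is finite. Put $A=-\log\Delta_{\Omega,\xi}$ and $B=-\log\Delta'_{\Omega,\xi}$. By \eqref{eq:modular} we have $e^{isA}\xi=e^{isK}e^{isB}\xi$, and so
\[
(\xi|e^{isA}\xi)=(\xi|e^{isK}\xi)+(\xi|e^{isB}\xi)-1+(e^{-isK}\xi-\xi\,|\,e^{isB}\xi-\xi) \,.
\]
For $Y=K$ and $Y=B$, the spectral measure of $Y$ in $\xi$ has a finite absolute first moment. Hence $(\xi|e^{isY}\xi)=1+is(\xi|Y\xi)+o(s)$, and taking real parts gives $\|e^{\pm isY}\xi-\xi\|^2=o(s)$. Therefore
\[
(\xi|e^{isA}\xi)=1+isc+o(s)\,,\qquad c=(\xi|K\xi)+S_{\M'}(\varphi\Vert\omega) \,.
\]
Let $\mu$ be the spectral measure of $A$ in $\xi$. Take the imaginary part of this expansion, integrate over $0\leq s\leq r$, and divide by $r^2/2$. The result is
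\[
\lim_{r\to0^+}\int\lambda\left(\frac{\sin(r\lambda/2)}{r\lambda/2}\right)^2d\mu(\lambda)=c \,.
\]
The squared factor lies in $[0,1]$ and tends to $1$. The negative part of $\lambda$ is $\mu$-integrable, so Fatou's lemma shows that the positive part is too. Dominated convergence then gives $S_\M(\varphi\Vert\omega)=\int\lambda\,d\mu=c$.
\end{proof}

We can now prove the main theorem. From here on, dots denote derivatives in the coordinate $u$. In this coordinate a loop of class $H^1$ satisfies $\int_\R(1+u^2)|\dot\gamma|^2du<\infty$, so all the integrals below converge.

\begin{thm}\label{thm:main}
For every $\gamma\in H^1(S^1,G)$ and $t\in\R$, the relative entropy $S(t)=S_{\A(t,+\infty)}(\omega_\gamma\Vert\omega)$ is finite, and
\begin{equation}\label{eq:main}
S(t)=-\frac{\ell}{2}\int_t^\infty(u-t)\,\langle\dot\gamma\gamma^{-1},\dot\gamma\gamma^{-1}\rangle\,du \,.
\end{equation}
Consequently $S$ is convex and continuously differentiable, and the QNEC holds in the form
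\begin{equation}\label{eq:QNEC}
S''(t)=-\frac{\ell}{2}\,\langle\dot\gamma\gamma^{-1},\dot\gamma\gamma^{-1}\rangle(t)\geq0
\end{equation}
for almost every $t$. If $\gamma$ is of class $C^1$, in particular if $\gamma\in H^3(S^1,G)$, then \eqref{eq:QNEC} holds for every $t$.
\end{thm}
\begin{proof}
Fix $k\in G$. Throughout the proof we consider only loops in $H^1(S^1,G)$ with $\gamma(\infty)=k$. Write $S_\gamma(t)$ and $\bar S_\gamma(t)$ for the relative entropies on $\A(t,+\infty)$ and $\A(-\infty,t)$, and set
\[
F_\gamma(t)=\frac{\ell}{2}\int_t^\infty(u-t)\,|\dot\gamma|^2\,du\,,\qquad \bar F_\gamma(t)=\frac{\ell}{2}\int_{-\infty}^t(t-u)\,|\dot\gamma|^2\,du \,.
\]
By \eqref{eq:BW} and \eqref{eq:energy}, the mean value of $-\log\Delta_t$ in $\xi_\gamma$ is $F_\gamma(t)-\bar F_\gamma(t)$. The sum rule therefore reads
\begin{equation}\label{eq:defect}
S_\gamma(t)-F_\gamma(t)=\bar S_\gamma(t)-\bar F_\gamma(t)\in(-\infty,+\infty] \,.
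\end{equation}
We have to show that this common value is zero.

{\em Step 1: it depends only on $t$ and $\gamma(t)$.} Suppose that $\gamma(t)=\eta(t)$. Let $\zeta$ be equal to $\gamma$ on $[t,+\infty)$ and to $\eta$ on $(-\infty,t]$. The two pieces match at $t$ and at $\infty$, so $\zeta$ is a loop of class $H^1$. By Lemma \ref{lem:props}(i), the left hand side of \eqref{eq:defect} is the same for $\gamma$ and $\zeta$, while the right hand side is the same for $\zeta$ and $\eta$. Hence
\[
S_\gamma(t)=F_\gamma(t)+a_t(\gamma(t))
\]
for some function $a_t\colon G\to(-\infty,+\infty]$. The constant loop gives the vacuum state, so $a_t(k)=0$.

{\em Step 2: for $s<t$ and $g,h\in G$,}
\begin{equation}\label{eq:holder}
a_t(h)\leq a_s(g)+\frac{\ell}{2}\dist(g,h)^2 \,.
\end{equation}
Given $R>0$, let $\gamma$ take the values $k,g,h,k$ at the points $s-1,s,t,t+R$. Between consecutive points let it follow a minimizing geodesic at constant speed, and let it equal $k$ elsewhere. Monotonicity gives $S_\gamma(t)\leq S_\gamma(s)$, that is, $a_t(h)\leq a_s(g)+F_\gamma(s)-F_\gamma(t)$. Moreover,
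\[
F_\gamma(s)-F_\gamma(t)\leq\frac{\ell}{2}\,(t-s)\int_s^\infty|\dot\gamma|^2\,du=\frac{\ell}{2}\Big(\dist(g,h)^2+\frac{t-s}{R}\dist(h,k)^2\Big) \,.
\]
Letting $R\to\infty$ proves \eqref{eq:holder}.

{\em Step 3: $a_t=0$.} Divide both $[s,t]$ and a minimizing geodesic from $g$ to $h$ into $N$ equal parts. Applying \eqref{eq:holder} $N$ times gives
\[
a_t(h)\leq a_s(g)+\frac{\ell}{2N}\dist(g,h)^2 \,.
\]
Since $N$ is arbitrary, $a_t(h)\leq a_s(g)$ for all $s<t$ and all $g,h\in G$. In particular,
\[
0=a_{t+1}(k)\leq a_t(g)\leq a_{t-1}(k)=0 \,.
\]
This proves finiteness and \eqref{eq:main}. Differentiating gives $S'(t)=-\frac{\ell}{2}\int_t^\infty|\dot\gamma|^2du$, and the remaining assertions follow.
\end{proof}

\begin{remark}
Let $P=T(\partial_u)$ be the generator of translations. By \eqref{eq:energy}, the mean energy of $\omega_\gamma$ is
\[
E_\gamma=(\xi_\gamma|P\xi_\gamma)=\frac{\ell}{4\pi}\int_\R|\dot\gamma|^2\,du \,.
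\]
So \eqref{eq:QNEC} says that $S''(t)/2\pi$ is the energy density at $t$.
\end{remark}

The Bekenstein Bound of \cite{P} extends to the same class of loops.

\begin{cor}
For every $\gamma\in H^1(S^1,G)$ and $r>0$,
\[
S_{\A(-r,r)}(\omega_\gamma\Vert\omega)=\frac{\ell}{2}\int_{-r}^r\frac{r^2-u^2}{2r}\,|\dot\gamma|^2\,du\leq\pi rE_\gamma \,.
\]
\end{cor}
\begin{proof}
The M\"obius transformation $m(v)=r(v-1)/(v+1)$ maps $(0,+\infty)$ onto $(-r,r)$, and it maps $v\,\partial_v$ to $\frac{r^2-u^2}{2r}\,\partial_u$. Up to a phase we have $U(m)^*\xi_\gamma=\xi_{\gamma\circ m}$; this is covariance for smooth loops, and it extends to all loops by Proposition \ref{prop:vector}. The equality is therefore \eqref{eq:main} for the loop $\gamma\circ m$ at $t=0$. The inequality follows from $(r^2-u^2)/2r\leq r/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} H. Araki, {\em Relative entropy for states of von Neumann algebras II}, Publ. RIMS Kyoto Univ. 13 (1977), 173--192.

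\bibitem{AM} H. Araki, T. Masuda, {\em Positive cones and $L_p$-spaces for von Neumann algebras}, Publ. RIMS Kyoto Univ. 18 (1982).

\bibitem{BGL} R. Brunetti, D. Guido, R. Longo, {\em Modular structure and duality in conformal quantum field theory}, Commun. Math. Phys. 156 (1993), 201--219.

\bibitem{CF} F. Ceyhan, T. Faulkner, {\em Recovering the QNEC from the ANEC}, Commun. Math. Phys. 377 (2020), 999--1045.

\bibitem{CMS} A. Chialastri, C. Minz, K. Sanders, {\em Bounds on relative modular Hamiltonians in general QFT}, arXiv:2605.27198.

\bibitem{F} T. Faulkner, {\em Proof of the QNEC, without assumptions and under a weight}, arXiv:2611.11920.

\bibitem{GF} F. Gabbiani, J. Fr\"ohlich, {\em Operator algebras and conformal field theory}, Commun. Math. Phys. 155 (1993), 569--640.

\bibitem{GW} R. Goodman, N. R. Wallach, {\em Structure and unitary cocycle representations of loop groups and the group of diffeomorphisms of the circle}, J. Reine Angew. Math. 347 (1984), 69--133.

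\bibitem{H} S. Hollands, {\em Relative entropy for coherent states in chiral CFT}, arXiv:1903.07508.

\bibitem{HL1} S. Hollands, R. Longo, {\em Bekenstein bound for approximately local charged states}, arXiv:2501.03849.

\bibitem{HL2} S. Hollands, R. Longo, {\em A new proof of the QNEC}, arXiv:2503.04651.

\bibitem{JN} B. Janssens, K.-H. Neeb, {\em Positive Energy Representations of Gauge Groups I: Localization}, Mem. Eur. Math. Soc. 9 (2024).

\bibitem{L} R. Longo, {\em Entropy distribution of localised states}, Commun. Math. Phys. 373 (2020), 473--505.

\bibitem{N} K.-H. Neeb, {\em Semibounded unitary representations of double extensions of Hilbert--loop groups}, Ann. Inst. Fourier 64 (2014), 1823--1892.

\bibitem{OP} M. Ohya, D. Petz, {\em Quantum Entropy and Its Use}, Springer, 1993.

\bibitem{P1} L. Panebianco, {\em A formula for the relative entropy in chiral CFT}, arXiv:1911.10136.

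\bibitem{P} L. Panebianco, {\em Loop groups and QNEC}, arXiv:2011.10491.

\bibitem{PS} A. Pressley, G. Segal, {\em Loop Groups}, Oxford University Press, 1986.

\bibitem{TL} V. Toledano Laredo, {\em Fusion of positive energy representations of $L\mathrm{Spin}_{2n}$}, PhD thesis, University of Cambridge, 1997.

\bibitem{W} A. C. Wall, {\em Lower bound on the energy density in classical and quantum field theories}, Phys. Rev. Lett. 118 (2017), 151601.

\end{thebibliography}

\end{document}
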